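\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{\mathcal N_{\rm tot}}
\newcommand{\Ns}{\mathcal N_{\rm st}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quenched Landscape Complexity and the Elastic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the number of critical points, and of local minima, in a typical sample of the high-dimensional elastic manifold. Ben Arous, Bourgade and McKenna computed the means of these numbers at exponential scale. They found a transition at the Larkin mass, with exponent two for all critical points and exponent three for minima.

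We prove that the typical landscape changes at the same threshold. Above the Larkin mass there is exactly one critical point, and just below it there are exponentially many local minima. Throughout the glassy phase, however, both counts are exponentially smaller than their means. Near the threshold both quenched complexities are of cubic order, so the quadratic law is an effect of rare samples. The proofs describe the landscape as seen from the minimum of a smoothed Hamiltonian.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Typical landscapes of disordered elastic systems.}
The elastic manifold is a periodic lattice of points of $\R^N$, joined by springs and held in a quadratic well, each of which feels its own random potential. Ben Arous, Bourgade and McKenna \cite{BBM}, confirming formulas of Fyodorov and Le Doussal \cite{FLD}, found the exponential growth rate as $N\to\infty$ of the expected numbers of critical points and of local minima. These annealed complexities are positive exactly when the curvature of the well is below the Larkin mass.

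An expectation can be dominated by rare samples, so these formulas do not show that a typical landscape has even two critical points. Our main result, Theorem \ref{thm:main}, concerns typical landscapes. It confirms the location of the transition and the cubic law for minima. It also shows that the annealed formulas are too large everywhere in the glassy phase, and that the typical exponent for the total count is three instead of two.

\subsection{The Kac--Rice formula and rare samples.}
The Hessian of the random potential at a point is a GOE matrix plus a random multiple $\xi$ of the identity. In the Kac--Rice formula, the annealed complexity comes from optimizing over $\xi$. But $\xi$ is correlated with the potential at macroscopic distances. For all but one value of $\xi$, conditioning on a critical point makes the potential at the origin atypically large in absolute value. The optimal $\xi$ takes this special value in the simple phase, and does not in the glassy phase. Near the threshold we show much more: every critical point has $\xi$ within $O(\eps^2)$ of the special value, where $\eps$ is the distance to the threshold.

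\subsection{Models where the mean is typical.}
Most quenched lower bounds come from the second moment method. It was carried out for pure spherical spin glasses by Subag \cite{Sub17}, for mixtures close to pure by Ben Arous, Subag and Zeitouni \cite{BSZ}, and for local maxima of mixtures with a given radial derivative by Belius and Schmidt \cite{BS}. On the trivial side, Huang and Sellke \cite{HS1} turned vanishing annealed complexity into an exact count of critical points for multi-species spherical models.

\subsection{Models where the mean is not typical.}
For the elastic manifold the first two moments cannot match, and one has to condition. We smooth the potential until the model becomes simple, and call the unique critical point of the smoothed Hamiltonian the \emph{center}. For the upper bound, a Gaussian comparison places all critical points near the center, where a conditional first moment controls them. For the lower bound, we apply a conditional second moment method on a product of spheres around a center. An elementary determinant inequality reduces both moment computations to a single lattice site.

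Several ideas are borrowed. Conditioning on a center and working on a band around it follows Bolthausen \cite{Bol} and Subag \cite{Sub18}. Our count on the band is modeled on \cite{BS}. In the simple phase we combine Kac--Rice with topology, as in \cite{HS1}. Bounding large deviations of a ground state by a comparison for its exponential moments is in the spirit of \cite{HS2}. Upgrading a second moment bound by concentration goes back to Frieze \cite{Fri}.

Section \ref{sec:main} states the results, and Section \ref{sec:tools} collects common tools. Section \ref{sec:away} treats the two phases away from the threshold. Sections \ref{sec:upper} and \ref{sec:lower} prove the near-critical upper and lower bounds. The determinant inequality is in the Appendix.

\subsection*{Notations.}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, $\|\cdot\|$ for the operator norm, $d_{\rm BL}$ for the bounded-Lipschitz distance, and $\hat\mu_M$ for the empirical spectral measure of $M$. Vectors indexed by the lattice $\Omega$ are identified with diagonal matrices, and $\one$ is the vector of ones. Matrices indexed by $\Omega$ act on $(\R^N)^\Omega$ by tensoring with the identity, but their determinants and traces are taken before tensoring.

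An event holds \emph{with exponentially high probability} (w.e.h.p.) if it fails with probability at most $e^{-c'N}$ for large $N$, where $c'>0$ may depend on every parameter except $N$. The letter $\iota$ denotes a positive tolerance, chosen small after all other parameters and before $N\to\infty$.

\section{Main results}\label{sec:main}

\subsection{Elastic manifold.}
Let $\Omega=(\mathbb Z/L\mathbb Z)^d$ and $n=L^d$, and let $\Delta\le0$ be the periodic lattice Laplacian. Fix $\mu_0,t_0>0$ and put $D=\mu_0-t_0\Delta$. For $x=(x_i)_{i\in\Omega}\in(\R^N)^\Omega$, let
\begin{equation}\label{eq:H}
H(x)=\tfrac12\ip{x,Dx}+\sum_{i\in\Omega}V^i(x_i).
\end{equation}
The $V^i$ are independent centered Gaussian fields with covariance $NB(|y-y'|^2/N)$. (The factor $\frac12$ is not displayed in \cite{BBM}, but the Hessian and the formulas there are those of \eqref{eq:H}.) As in \cite{BBM}, we assume that
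\[
K(r):=B(2r)=c_0+\int_{(0,\infty)}e^{-tr}\,\nu(dt),
\]
where $c_0\ge0$ and $\nu$ is a nonzero finite measure with finite fourth moment. The noise parameter is $b=K''(0)=4B''(0)$. To vary it, we take $B=bB_1$ with $B_1$ fixed. Set
\[
m_k(w)=\frac1n\Tr(D+w)^{-k},\qquad m_k=m_k(0),\qquad \alpha=m_1,\qquad b_c=\frac1{m_2},\qquad c_{\min}=\frac{m_2^6}{24m_3^2}.
\]
The inequality $b>b_c$ says that $\mu_0$ is below the Larkin mass. Let $\Nt$ and $\Ns$ be the numbers of critical points and of local minima of $H$.

\subsubsection*{History.}
Let $\Sigma$ and $\Sigma_{\rm st}$ be the limits of $\frac1{nN}\log\E\Nt$ and $\frac1{nN}\log\E\Ns$. By \cite[Theorems 2.2 and 2.4]{BBM}, both vanish for $b\le b_c$, and $\Sigma>\Sigma_{\rm st}>0$ for $b>b_c$. As $\eps=b-b_c\downarrow0$,
\begin{equation}\label{eq:annealed}
\Sigma=\frac{m_2^4}{4m_4}\,\eps^2+O(\eps^3),\qquad \Sigma_{\rm st}=c_{\min}\,\eps^3+O(\eps^4).
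\end{equation}
The one-site case is due to Fyodorov \cite{Fyo04} and Fyodorov and Williams \cite{FW}. In that case it is also known that $\E\Nt\to1$ for $b<b_c$ \cite{Fyo15}. On a general lattice, Xu and Zeng \cite{XZ} found the Hessian spectrum at the global minimum for $b<b_c$, and left open whether it is the only critical point. Ben Arous and Kivimae \cite{BK} computed the quenched free energy and identified the Larkin mass as the onset of replica symmetry breaking at zero temperature.

The closest work on typical counts is a recent replica computation for one site, including non-gradient forces, by Lacroix-A-Chez-Toine, Le Doussal and Ros \cite{LLR}. Under a replica-symmetric ansatz they predict that the quenched complexity is strictly below the annealed one. For gradient forces they predict that the total quenched complexity vanishes cubically, as $4c_{\min}\eps^3$ in our notation. We know of no earlier proof of the gap, of the exponent, or of positive quenched complexity, even for one site.

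\subsubsection*{Results.}
\begin{thm}\label{thm:main}
Fix $L,d,\mu_0,t_0$ and $B_1$.
\begin{enumerate}
\item[(i)] If $b<b_c$, then w.e.h.p. $\Nt=\Ns=1$.
\item[(ii)] For every $b>b_c$ there is $c>0$ such that w.e.h.p.
\[
\frac1{nN}\log\Nt\le\Sigma-c\qquad\text{and}\qquad\frac1{nN}\log\Ns\le\Sigma_{\rm st}-c.
\]
\item[(iii)] There are $C,\eps_0>0$ such that, if $0<\eps=b-b_c\le\eps_0$, then w.e.h.p.
\[
\frac4{27}\,c_{\min}\,\eps^3-C\eps^4\ \le\ \frac1{nN}\log\Ns\ \le\ \frac1{nN}\log\Nt\ \le\ C\eps^3 .
\]
\end{enumerate}
\end{thm}

By \eqref{eq:annealed}, the ratio of quenched to annealed total complexity tends to zero at the threshold. For minima the ratio is asymptotically at least $4/27$. The minima that we construct have Hessians bounded below by a constant multiple of $\eps^2$.

We do not prove that $\frac1{nN}\log\Nt$ converges, and we do not expect the constants in (iii) to be sharp. The lower bound is proved only for $b$ near $b_c$.

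\section{The landscape seen from a critical point}\label{sec:tools}

Unless stated otherwise, constants $c,C$ and $O(\cdot)$ depend only on $D$, on $B_1$, and on a compact subset of $(0,\infty)$ containing $b$.

Every function of $D$ is translation invariant, so it has constant diagonal. The entries of $D^{-1}$ are positive. By the Perron--Frobenius theorem, the matrix
\[
\Gamma_{ij}=\big((D^{-1})_{ij}\big)^2
\]
has the simple top eigenvalue $m_2$, with eigenvector $\one$.

\subsection{Smoothed fields.}
Put $g(r)=K'(r)-K'(0)$, $b_s=K''(s)$ and $\kappa=-K'''(0)>0$. The function $g$ is increasing and strictly concave, and $g'(r)=b-\kappa r+O(r^2)$. Independently for each site, we extend $V^i=V^i_0$ to a centered Gaussian family $(V^i_s)_{s\ge0}$ with
\begin{equation}\label{eq:cov}
\E\, V^i_s(y)V^i_{s'}(y')=NK\Big(\frac{s+s'}2+\frac{|y-y'|^2}{2N}\Big).
\end{equation}
This kernel is positive semidefinite by the representation of $K$. Let $\xi^i_s=\frac2N\partial_sV^i_s$, in the mean-square sense, and let $\xi^i=\xi^i_0$. For each $s$ there are versions with $V^i_s\in C^3$ and $\xi^i_s\in C^1$.

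We write $V$ for the whole family, which is stationary, and $V(x+\cdot)$ for its translate. We also write $\xi(x)=(\xi^i(x_i))_i$ and $\nabla V(x)=(\nabla V^i(x_i))_i$, and similarly with a subscript $s$. Let $\Q^u_s$ be the law of $V$ given $\xi_s(0)=u\in\R^\Omega$, and let $\Q^u=\Q^u_0$.

Differentiating \eqref{eq:cov} shows that $\nabla^2H(x)=D+\xi(x)+W$, where $W$ is block diagonal with independent GOE blocks, $\E (W^i_{jk})^2=b(1+\delta_{jk})/N$. The variables $W$, $\xi(x)$ and $\nabla V(x)$ are independent. The coordinates of $\xi(x)$ have variance $b/N$, and those of $\nabla V(x)$ have variance $-K'(0)$.

Let $H_s$ be the Hamiltonian built from the $V^i_s$. It is an elastic manifold with $K$ replaced by $K(s+\cdot)$, so its noise parameter is $b_s$. Everything proved for $H$ in this section and the next holds for $H_s$, with the same proof and with events still allowed to depend on all of $V$. If $x$ is a critical point of $H_s$, then $H(x+z)$ equals, up to a constant,
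\[
\hat H(z)=\tfrac12\ip{z,Dz}+\sum_i\big(V^i(z_i)-z_i\cdot\nabla V^i_s(0)\big),
\]
evaluated on the translated family $V(x+\cdot)$. Its gradient is $Dz+Y(z)$, where $Y(z)=\nabla V(z)-\nabla V_s(0)$.

At one site, whose index we drop, let $|z|^2=N\rho$ and put
\[
\tilde\rho=\frac{\rho+s}2,\qquad k=K''(\tilde\rho),\qquad \sigma(\rho)=2g(\tilde\rho)-g(s).
\]
For $s>0$ the function $\sigma$ is positive and concave on $[0,\infty)$. From \eqref{eq:cov},
\begin{equation}\label{eq:covY}
\begin{gathered}
\Cov Y(z)=\sigma(\rho)\,{\rm Id}+\frac{2k}Nzz^T,\qquad \Cov(\xi(z),\xi_s(0))=\frac kN,\\
\Cov(\xi(z),Y(z))=\Cov(\xi_s(0),Y(z))=\frac kNz .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:der}
Let $R\ge2$ and $s\in[0,1]$. W.e.h.p., $\|\nabla^jV^i_s(y)\|\le C\sqrt{\log R}\,N^{1-j/2}$ for all $|y|\le R\sqrt N$ and $j=1,2,3$.
\end{lem}
\begin{proof}
The process $N^{j/2-1}\partial_a^jV^i_s(\sqrt Ny)$, indexed by $|y|\le R$ and unit vectors $a$, has variance at most $C/N$. Its increments have variance at most $C(|y-y'|^2+|a-a'|^2)/N$. Apply Dudley's bound and the Borell--TIS inequality \cite{AT}.
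\end{proof}

\subsection{Input from random matrices.}
Let $\mu_b(u)$ be the limiting spectral measure of $D+u+W$, and define
\[
\Phi_b(u)=n\int\log|t|\,\mu_b(u)(dt),\qquad F_b(u)=\Phi_b(u)-\frac{|u|^2}{2b}-\log\det D.
\]
We use the following facts from \cite[Theorem 4.1, Lemmas 4.2, 4.5 and 4.6, Proposition 4.9]{BBM}.
\begin{enumerate}
\item[(a)] The measure $\mu_b(u)$ has compact support and a density bounded uniformly in $u$. The extreme eigenvalues of $D+u+W$ converge in probability to its edges. Locally uniformly in $u$, the probability that $d_{\rm BL}(\hat\mu_{D+u+W},\mu_b(u))>\iota$ decays faster than any exponential in $N$.
\item[(b)] The function $F_b$ is concave, and $n\Sigma=\max F_b$. Moreover $n\Sigma_{\rm st}$ is the maximum of $F_b$ over those $u$ for which $\mu_b(u)$ is supported in $[0,\infty)$.
\end{enumerate}
By Weyl's inequality, $\mu_b(u)$ is continuous in $u$.

For scalar $u$, the measure $\mu_b(u\one)$ is the free convolution of $\hat\mu_{D+u}$ with the semicircle law of variance $b$. Let $\ell>-\mu_0$ solve $bm_2(\ell)=1$, and put
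\[
\varphi(w)=w+bm_1(w),\qquad \psi_u(w)=\frac1n\Tr\log(D+w)+\frac{(u-w)^2}{2b}.
\]
Then $\varphi$ is strictly convex on $(-\mu_0,\infty)$ with minimum at $\ell$, and $\psi_u'=(\varphi-u)/b$. By \cite{Bia}, the left edge of $\mu_b(u\one)$ is $u-\varphi(\ell)$. When this is positive, $\int t^{-1}\mu_b(u\one)(dt)=m_1(\ell')$, where $\ell'>\ell$ solves $\varphi(\ell')=u$. Integrating from $u=+\infty$ gives
\begin{equation}\label{eq:Phi}
\Phi_b(u\one)=n\psi_u(\ell').
\end{equation}

Suppose that $b>b_c$, so that $\ell>0$, and take $u=b\alpha=\varphi(0)$. Then $\varphi\le u$ on $[0,\ell']$, and hence $F_b(b\alpha\one)=n(\psi_u(\ell')-\psi_u(0))\le0$. The derivative of $u\mapsto F_b(u\one)$ at this point is $-n\ell'/b$. Since $\varphi'(0)=-\eps/b_c$, we have $\ell'=O(\eps)$. Averaging over lattice translations gives a supergradient of $F_b$ at $b\alpha\one$ that is proportional to $\one$. Therefore
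\begin{equation}\label{eq:Fbound}
F_b(u)\le C\eps\,|u-b\alpha\one|_\infty\qquad\text{for all }u\in\R^\Omega .
\end{equation}

\subsection{Counting critical points.}
Given $R$ and $\iota$, call a point $x$ \emph{regular} if $|x|<R\sqrt N$, $|\xi(x)|_\infty<R$, $d_{\rm BL}(\hat\mu_{\nabla^2H(x)},\mu_b(\xi(x)))<\iota$, and
\begin{equation}\label{eq:reg}
|\det\nabla^2H(x)|<e^{N(\Phi_b(\xi(x))+\iota)}.
\end{equation}

\begin{lem}\label{lem:palm}
Let $R$ be a large constant. For every $\iota$, w.e.h.p. all critical points are regular. For any Borel set $U\subset[-R,R]^\Omega$ and any event $A$,
\begin{equation}\label{eq:count}
\E\,\#\{x\text{ regular and critical}:\xi(x)\in U,\ V(x+\cdot)\in A\}\le e^{\iota N+o(N)}\sup_{u\in U}e^{NF_b(u)}\Q^u(A).
\end{equation}
\end{lem}
\begin{proof}
For measurable $f\ge0$, the Kac--Rice formula takes the form
\begin{equation}\label{eq:palm}
\E\sum_{x:\nabla H(x)=0}f(V(x+\cdot))=(\det D)^{-N}\,\E\big[|\det\nabla^2H(0)|\,f(V)\big].
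\end{equation}
Indeed, by stationarity the left side is unchanged if we sum instead over the solutions of $x+D^{-1}\nabla V(x)=y$. Integrate over $y$ against a probability density, and use the area formula and stationarity again. This gives \eqref{eq:palm}. Conditioning on $\xi(0)$ then gives \eqref{eq:count}.

A critical point satisfies $x=-D^{-1}\nabla V(x)$, so its regularity is a property of $V(x+\cdot)$. Also $\E\det(\nabla^2H(0))^2\le e^{CN}$. By \eqref{eq:palm} and Cauchy--Schwarz, it suffices to show that this property fails with probability at most $e^{-C'N}$, for a large $C'$. Gaussian tail bounds handle the events that $|D^{-1}\nabla V(0)|/\sqrt N$, $|\xi(0)|_\infty$ or $\|W\|$ is at least $R$. Outside them, (a) controls the spectral measure to any fixed accuracy. This yields \eqref{eq:reg} after replacing $\log|t|$ by $\log\max(|t|,\iota')$ with $\iota'$ small, since the density of $\mu_b(u)$ is bounded.
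\end{proof}

We fix such an $R$, valid for all $H_s$ with $s\in[0,1]$.

\subsection{Two Gaussian estimates.}
\begin{lem}\label{lem:dens}
Let $p,p'$ be Gaussian densities in dimension $O(N)$, with covariances bounded below by a positive constant and with means differing by $O(N^{-1/2})$. Suppose that, up to an error of norm $O(1/N)$, the covariance of $p'$ exceeds that of $p$ by a positive semidefinite matrix of rank $O(1)$ and norm $O(N)$. Then $p\le N^{O(1)}p'$ within distance $O(\sqrt N)$ of the means.
\end{lem}
\begin{proof}
The ratio of the two determinants is polynomial in $N$. On this set, the two quadratic forms are ordered up to $O(1)$.
\end{proof}

In particular, on a set where the $|z_i|^2$ and $z_i\cdot z_i'$ vary by $O(1)$, we may freeze the scalar coefficients in our covariance formulas at a polynomial cost.

For $\sigma\in(0,\infty)^\Omega$, let $\phi_\sigma$ be the centered Gaussian density on $(\R^N)^\Omega$ with covariance $\sigma$. Put $\zeta=1-\ii/\sqrt3$. The next bound, proved in the Appendix, decouples the lattice sites.

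\begin{prop}\label{prop:int}
Let $w\in\mathbb C$ be small, and let $p(w)=\re[\zeta^2m_2(w)]+C|w|^2$. Let $\sigma,\rho,v\in(0,\infty)^\Omega$ satisfy $v_i\le\sigma_i/\rho_i$. For all $\lambda\in\R^\Omega$ and $y\in(\R^N)^\Omega$,
\begin{multline*}
\frac1N\log\int_{\{|z_i|^2\le N\rho_i\ \forall i\}}\phi_\sigma\big((D+\re w+\lambda)z+y\big)\,dz\\
\le-\log|\det(D+w)|+\sum_i\Big(-\re[\zeta m_1(w)]\lambda_i+\frac{p(w)}2\lambda_i^2+\frac{(\im w-\lambda_i/\sqrt3)^2}{2v_i}\Big).
\end{multline*}
\end{prop}

\section{The simple and glassy phases}\label{sec:away}

\begin{lem}\label{lem:origin}
For each $\delta>0$ there is $c_\delta>0$, locally uniform in $b$, with the following property. W.e.h.p., at most $e^{N(n\Sigma-c_\delta)}$ critical points, and at most $e^{N(n\Sigma_{\rm st}-c_\delta)}$ local minima, satisfy $|\xi(x)-b\alpha\one|_\infty\ge\delta$.
\end{lem}
\begin{proof}
Put $a=-K'(0)$ and $\beta=|K'(am_2/2)|\,\delta/(2b)>0$. W.e.h.p. $\max_i|V^i(0)|\le\beta N$. On this event, the translate of $V$ by any critical point belongs to
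\[
A=\Big\{\max_i|V^i(y_i)|\le\beta N\Big\},\qquad\text{where } y=D^{-1}\nabla V(0).
\]
Under $\Q^u$ and given $\nabla V(0)$, the variable $V^i(y_i)$ is Gaussian, with variance at most $NK(0)$ and mean
\[
K'\Big(\frac{|y_i|^2}{2N}\Big)\Big(\frac{Nu_i}b-\frac{y_i\cdot\nabla V^i(0)}a\Big).
\]
The quantities $|y_i|^2/N$ and $y_i\cdot\nabla V^i(0)/N$ concentrate exponentially around $am_2$ and $a\alpha$. If $|u_i-b\alpha|\ge\delta$, the mean therefore exceeds $\frac32\beta N$ in absolute value, outside an exponentially unlikely event. Thus $\Q^u(A)\le e^{-3c_\delta N}$ for some $c_\delta>0$, uniformly over $|u-b\alpha\one|_\infty\ge\delta$. The first claim follows from \eqref{eq:count} and Markov's inequality.

At a regular local minimum, $\mu_b(\xi(x))$ is within $\iota$ of a measure on $[0,\infty)$. By compactness and (b), the supremum of $F_b$ over such values of $\xi(x)$ is at most $n\Sigma_{\rm st}+c_\delta$ when $\iota$ is small. The second claim follows in the same way.
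\end{proof}

\begin{prop}\label{prop:center}
Let $b<b_c$. W.e.h.p., $H$ has exactly one critical point $x^*$, and it is a nondegenerate minimum. Moreover:
\begin{enumerate}
\item[(1)] If $A_N$ are events and $\Q^u(A_N)$ is exponentially small, uniformly for $u$ in a neighborhood of $b\alpha\one$, then w.e.h.p. $V(x^*+\cdot)\notin A_N$.
\item[(2)] For every $\iota$, w.e.h.p. $H(x^*)\le nN(\alpha K'(0)/2+\iota)$.
\end{enumerate}
\end{prop}
\begin{proof}
Here $\max F_b=n\Sigma=0$. By Lemma \ref{lem:origin}, w.e.h.p. every critical point has $\xi(x)$ in any prescribed neighborhood of $b\alpha\one$. So \eqref{eq:count} proves (1) simultaneously for all critical points.

Since $\ell<0$, the left edge $\varphi(0)-\varphi(\ell)$ of $\mu_b(b\alpha\one)$ is positive. By (a), Gaussian concentration and Weyl's inequality, (1) applies to the event $\{\lambda_{\min}(\nabla^2H(0))\le0\}$. Hence w.e.h.p. all critical points are nondegenerate minima in the ball of radius $R\sqrt N$. For large $R$, Lemma \ref{lem:der} gives $\ip{\nabla H(x),x}>0$ on the boundary of this ball. Thus $\nabla H$ has degree one there. Each zero contributes $+1$ to the degree, so there is exactly one.

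In terms of the translated family, $H(x^*)$ is $\frac12\ip{\nabla V(0),D^{-1}\nabla V(0)}+\sum_iV^i(0)$. Under $\Q^u$, this divided by $N$ concentrates exponentially around $K'(0)(\sum_iu_i/b-n\alpha/2)$. So (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Part (i) is in Proposition \ref{prop:center}. For (ii), use \eqref{eq:Fbound} to choose $\delta$ with $F_b(u)\le n\Sigma_{\rm st}/2$ whenever $|u-b\alpha\one|_\infty\le\delta$. By Lemma \ref{lem:palm}, w.e.h.p. at most $e^{3nN\Sigma_{\rm st}/4}$ critical points have $\xi(x)$ in this cube. Lemma \ref{lem:origin} bounds the others.
\end{proof}

When $b_s<b_c$, we write $x^s$ for the critical point of $H_s$ given by Proposition \ref{prop:center}. This is the center at scale $s$.

\section{The near-critical upper bound}\label{sec:upper}

In this section and the next, $\eps=b-b_c$ is small and positive.

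\begin{prop}\label{prop:pin}
W.e.h.p., every critical point satisfies $|\xi(x)-b\alpha\one|_\infty\le C\eps^2$.
\end{prop}

We treat one dyadic range of $|\xi(x)-b\alpha\one|_\infty$ at a time. Let $T$ be a large constant and $s_0$ a small one. Fix $s$ and $\delta$ with
\begin{equation}\label{eq:scales}
T^2\eps\le s\le s_0,\qquad\delta=s^2/T,
\end{equation}
and let $U=\{u:\delta/2<|u-b\alpha\one|_\infty<2\delta\}$. Then $b_s\le b_c-cs$, so $x^s$ is defined. In the next two proofs, constants do not depend on $T$, $s$ or $\eps$.

\subsection{Locating the critical points.}
\begin{lem}\label{lem:loc}
W.e.h.p., every critical point $x$ with $\xi(x)\in U$ satisfies $\max_i|x_i-x^s_i|^2\le2sN$.
\end{lem}
\begin{proof}
\textbf{Step 1 (an energy constraint).} By convexity of $K$, the increments of $V^i$ are dominated by those of the linear process $\sqrt{-K'(0)}\,G\cdot y$, with $G$ standard Gaussian. By the Sudakov--Fernique and Borell--TIS inequalities, w.e.h.p. $H\ge nN(\alpha K'(0)/2-\iota)$ on the ball of radius $R\sqrt N$. Together with Proposition \ref{prop:center}(2) for $H_s$, this shows that every critical point $x$ of $H$ satisfies
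\[
H_s(x^s)-H(x)\le nN(\alpha g(s)/2+2\iota).
\]
In terms of the family translated by $x$,
\[
H_s(x+z)-H(x)=\tfrac12\ip{z,Dz}+X(z),\qquad X(z)=\sum_i\big(V^i_s(z_i)-V^i(0)-z_i\cdot\nabla V^i(0)\big).
\]
Take $z=x^s-x$ and round each $|z_i|^2$ up to an integer. By Lemma \ref{lem:der}, this changes the energy by $O(\sqrt N)$. So if the conclusion fails for $x$, then $V(x+\cdot)$ lies in one of polynomially many events
\[
A_\rho=\Big\{\min_{|z_i|^2=N\rho_i\ \forall i}\big(\tfrac12\ip{z,Dz}+X(z)\big)\le nN(\alpha g(s)/2+3\iota)\Big\},\qquad 2s\le\rho_*:=\max_i\rho_i\le C.
\]
On $U$ we have $F_b\le Cs^3/T^3$, by \eqref{eq:Fbound}. In view of \eqref{eq:count}, it suffices to prove that $\Q^u(A_\rho)\le e^{-cN\rho_*^3}$ for $u\in U$.

\textbf{Step 2 (comparison).} Work under $\Q^u$ on the product of spheres defining $A_\rho$, and put $\sigma_i=\sigma(\rho_i)$. The mean of $X$ is $N\sum_iu_ig(\tilde\rho_i)/b$. Its centered part $X^\circ$ has covariance $N\sum_i\chi_i(z_i\cdot z_i'/N)$, where
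\[
\chi_i(q)=K(s+\rho_i-q)+K(0)-2K(\tilde\rho_i)+\big(2K'(\tilde\rho_i)-K'(0)\big)q-g(\tilde\rho_i)^2/b.
\]
On $A_\rho$, the variable $M=\max_z(-\frac12\ip{z,Dz}-X^\circ(z))$ satisfies
\begin{equation}\label{eq:M}
M\ge N\Big(\frac\alpha2\sum_i\sigma_i-C\delta\rho_*-C\iota\Big).
\end{equation}
The function $\chi_i$ is convex, and $\chi_i'(\rho_i)=\sigma_i=b\rho_i+O(\rho_*^2)$. Hence $\chi_i(q)+\upsilon_i\ge\sigma_iq$, with equality at $q=\rho_i$, where
\[
\upsilon_i=\sigma_i\rho_i-\chi_i(\rho_i)=2\int_0^{\tilde\rho_i}g-\int_0^sg-\rho_ig(s)+\frac{g(\tilde\rho_i)^2}b=\frac b2\rho_i^2+O(\rho_*^3).
\]
We compare $-X^\circ$ with $\ip{\sigma^{1/2}G,z}$. Add an independent centered Gaussian constant of variance $N|\sum_i\upsilon_i|$ to whichever process has the smaller variance. The variances are then equal, and the first process has the larger covariances. Slepian's inequality gives, for $\beta>0$,
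\[
\E e^{\beta M}\le e^{-N\beta^2\sum_i\upsilon_i/2}\,\E\exp\Big(\beta\max_z\big(-\tfrac12\ip{z,Dz}+\ip{\sigma^{1/2}G,z}\big)\Big).
\]
For $\lambda\in\R^\Omega$ with $|\lambda|\le\min(\rho_*,\mu_0/2)$, the last maximum is at most $\frac N2\ip{\lambda,\rho}+\frac12\ip{\sigma^{1/2}G,(D+\lambda)^{-1}\sigma^{1/2}G}$. For small $\beta$ we obtain
\[
\frac1N\log\E e^{\beta M}\le\frac\beta2\ip{\lambda,\rho}-\frac12\log\det\big(1-\beta\sigma(D+\lambda)^{-1}\big)-\frac{\beta^2}2\sum_i\upsilon_i .
\]
We expand the logarithm. Since $bm_2=1+O(\eps)$,
\[
\Tr\sigma(D+\lambda)^{-1}=\alpha\sum_i\sigma_i-\ip{\lambda,\Gamma\sigma}+O(|\lambda|^2\rho_*),\qquad
\Tr\big(\sigma(D+\lambda)^{-1}\big)^2\le b|\rho|^2+C\rho_*^3 .
\]
The terms of order $\beta^2|\rho|^2$ cancel. With \eqref{eq:M} and Markov's inequality,
\begin{equation}\label{eq:Arho}
\frac1N\log\Q^u(A_\rho)\le\frac\beta2\ip{\lambda,\rho-\Gamma\sigma}+C\beta\big(|\lambda|^2\rho_*+\delta\rho_*+\iota\big)+C\beta^2\rho_*^3 .
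\end{equation}

\textbf{Step 3 (choice of $\lambda$).} We claim that $|\rho-\Gamma\sigma|\ge c\rho_*^2$. Let $\bar\rho$ be the average of the $\rho_i$. The function $\bar g(r)=br-g(r)$ is increasing, and is at least $cr^2$ on bounded sets. If $\bar\rho\ge s$, concavity of $\sigma(\cdot)$ gives
\[
\frac{b_c}n\ip{\one,\rho-\Gamma\sigma}\ge b_c\bar\rho-\sigma(\bar\rho)=2\bar g\Big(\frac{\bar\rho+s}2\Big)-\bar g(s)-\eps\bar\rho\ge c\bar\rho^2 .
\]
If $\bar\rho<s$, then $\rho_*\le ns$ and $\rho$ is at distance at least $s$ from $\R\one$. The spectral gap of $\Gamma$ gives $|\rho-\Gamma\sigma|\ge|\rho-b_c\Gamma\rho|-Cs^2\ge cs$. This proves the claim.

Take $\lambda$ in the direction opposite to $\rho-\Gamma\sigma$, with norm a small constant times $\rho_*$. Then take $\beta$ to be a small constant. Since $\delta\le\rho_*^2/T$, the right side of \eqref{eq:Arho} is at most $-c\rho_*^3$ for large $T$ and small $\iota$.
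\end{proof}

\subsection{Counting near the center.}
\begin{lem}\label{lem:near}
W.e.h.p., no critical point $x$ with $\xi(x)\in U$ satisfies $\max_i|x_i-x_i^s|^2\le2sN$.
\end{lem}
\begin{proof}
Consider the zeros $z$ of $Dz+Y(z)$ that satisfy $\max_i|z_i|^2\le2sN$, $\xi(z)\in U$ and \eqref{eq:reg}. By Lemma \ref{lem:palm} and Proposition \ref{prop:center}(1) for $H_s$, it suffices to show that their expected number under $\Q_s^{u'}$ is exponentially small for $u'$ near $b_s\alpha\one$. We use the Kac--Rice formula with weights \cite[Chapter 6]{AW}, first for $u'=b_s\alpha\one$.

At such a zero, $\pm(\xi^j(z_j)-b\alpha)>\delta/2$ for some site $j$ and some sign, which we may fix. Let $\tau\in\R^\Omega$ have $j$th coordinate $\pm t$, with $t>0$, and other coordinates zero. We have
\[
\Phi_b(u)=\log\det D+\sum_i\Big(\alpha u_i-\frac{b\alpha^2}2\Big)+F_b(u)+\frac{|u-b\alpha\one|^2}{2b}.
\]
By \eqref{eq:Fbound}, the determinant in the Kac--Rice formula is therefore at most
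\begin{equation}\label{eq:tilt}
(\det D)^N\exp N\Big(\sum_i\Big[(\alpha+\tau_i)\xi^i(z_i)-\frac{b\alpha^2}2-b\alpha\tau_i\Big]-\frac{t\delta}2+C\eps\delta+C\delta^2+\iota\Big).
\end{equation}

Now consider one site, with the notation of \eqref{eq:covY}. Put
\[
c_1=b-k^2/b_s,\qquad c_2=k-k^2/b_s,\qquad c_3=2k-k^2/b_s .
\]
Then $c_1,c_2=O(s)$ and $0<c_3\le b_s$. Given $\xi_s(0)=b_s\alpha$, we have
\[
\E e^{N(\alpha+\tau)\xi(z)}=\exp N\big(k\alpha(\alpha+\tau)+c_1(\alpha+\tau)^2/2\big).
\]
Under the corresponding tilted law, $Y(z)$ is distributed as $\Lambda z+\sqrt{\sigma(\rho)}\,G$, where $\Lambda\sim\mathcal N(c_3\alpha+c_2\tau,c_3/N)$ is independent of $G$.

Split the domain into polynomially many cells according to the integer parts of the $|z_i|^2$, and freeze the coefficients by Lemma \ref{lem:dens}. The ratio $\sigma(\rho)/\rho$ is decreasing, and at $\rho=2s$ it equals $b-\frac78\kappa s+O(s^2)>b_s$. So Proposition \ref{prop:int} applies on each cell, with $w=0$, $v_i=b_s$ and $\lambda_i=\Lambda_i$. Its factor $(\det D)^{-N}$ cancels the one in \eqref{eq:tilt}. Let $p=\frac2{3b_c}+\frac1{3b_s}$. After averaging over $\Lambda$, each site contributes the exponential rate
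\begin{multline*}
k\alpha(\alpha+\tau)+\frac{c_1}2(\alpha+\tau)^2-\frac{b\alpha^2}2-b\alpha\tau+\sup_\lambda\Big\{-\alpha\lambda+\frac p2\lambda^2-\frac{(\lambda-c_3\alpha-c_2\tau)^2}{2c_3}\Big\}\\
=\frac{\tau^2}2\Big(c_1+\frac{pc_2^2}{1-pc_3}\Big)\le Cs\tau^2 .
\end{multline*}
Here we used $c_1-c_3=b-2k$, $c_1-c_2=b-k$, and $1-pc_3\ge\frac23(1-b_s/b_c)\ge cs$.

The total rate is at most $Cst^2-t\delta/2+C\eps\delta+C\delta^2+\iota$. We optimize over $t$. Since $\eps\delta\le\delta^2/(Ts)$ and $s\le s_0$, the result is at most $-c\delta^2/s$. Changing $u'$ changes only the means of $\xi(z)$ and $\Lambda$, by $O(|u'-b_s\alpha\one|)$. So the rate stays negative for $u'$ in a neighborhood of $b_s\alpha\one$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pin} and of the upper bound in Theorem \ref{thm:main}(iii)]
Let $\delta_0=s_0^2/T$. For small $\eps$, \eqref{eq:annealed} gives $n\Sigma<c_{\delta_0}$. So Lemma \ref{lem:origin} excludes critical points with $|\xi(x)-b\alpha\one|_\infty\ge\delta_0$. Lemmas \ref{lem:loc} and \ref{lem:near}, applied to finitely many $\delta$ as in \eqref{eq:scales}, exclude the range $[T^3\eps^2,\delta_0]$. This proves the proposition. On the remaining cube $F_b\le C\eps^3$ by \eqref{eq:Fbound}. The bound on $\Nt$ follows from Lemma \ref{lem:palm} and Markov's inequality.
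\end{proof}

\section{The near-critical lower bound}\label{sec:lower}

\subsection{Choosing the parameters.}
Put $\omega=5\eps/9$, $r=2\omega/\kappa$, $v=g(r)/r$ and $\vartheta=1/(2m_3b_c^2)$. Then
\begin{equation}\label{eq:bs}
v=b-\omega+O(\omega^2),\qquad b_c=b-\tfrac95\omega,\qquad b_r=b-2\omega+O(\omega^2).
\end{equation}
In particular $b_r<b_c$. We look for minima at $x^r+z$ with $|z_i|^2\approx Nr$, and we take $s=r$ in the definitions of $\hat H$ and $Y$.

\begin{lem}\label{lem:par}
There is $w=\lambda_*+\ii\eta$ such that, with $\theta=\re m_1(w)$,
\begin{equation}\label{eq:w}
\frac1n\Tr\big((D+\lambda_*)^2+\eta^2\big)^{-1}=\frac1v,\qquad\lambda_*=b_r(\alpha-\theta),
\end{equation}
and $w=\frac15(4+\ii\sqrt{24})\vartheta\omega+O(\omega^2)$. Define
\[
u=\lambda_*+b\theta,\quad \gamma=u-\varphi(\ell),\quad J=-\log|\det(D+w)|+\frac{n\eta^2}{2v}-\frac{nb\theta^2}2,\quad \Sigma_*=\frac{\Phi_b(u\one)+J}n .
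\]
Then $\gamma=\vartheta\omega^2/(50b_c)+O(\omega^3)$ and $\Sigma_*=\frac4{27}c_{\min}\eps^3+O(\eps^4)$.
\end{lem}
\begin{proof}
Write the second equation as $\lambda_*/b_r-\alpha+\theta=0$. Both equations are analytic in $(\lambda_*,\eta^2)$. When $v=b_r=b_c$ they are solved by $(0,0)$, with invertible Jacobian $\left(\begin{smallmatrix}-2m_3&-m_4\\0&-m_3\end{smallmatrix}\right)$. So there is a real solution with $\lambda_*,\eta^2=O(\omega)$. The second equation reads
\[
m_3(\eta^2-\lambda_*^2)=\lambda_*(b_r^{-1}-b_c^{-1})+O(|\lambda_*|^3+|\lambda_*\eta^2|+\eta^4),
\]
so $\eta^2=O(\omega^2)$. The first equation now gives $\lambda_*=\frac45\vartheta\omega+O(\omega^2)$. The second then gives $\eta^2=\frac{24}{25}\vartheta^2\omega^2+O(\omega^3)>0$.

Next, $\ell=\frac95\vartheta\omega+O(\omega^2)$. Hence $w=\ell+\vartheta\omega X_*+O(\omega^2)$ with $X_*=-1+\ii\sqrt{24}/5$. Since $u=\re\varphi(w)$,
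\[
\gamma=b_cm_3\vartheta^2\omega^2\re(X_*^2)+O(\omega^3),\qquad \re(X_*^2)=\tfrac1{25}.
\]
This is the claim for $\gamma$. It follows that $\ell'=\ell+\vartheta\omega/5+O(\omega^2)$, and that for bounded $X$,
\[
\psi_u(\ell+\vartheta\omega X)-\psi_u(\ell)=m_3\vartheta^3\omega^3\Big(\frac{X^3}3-\frac X{25}\Big)+O(\omega^4).
\]
By \eqref{eq:Phi},
\[
\Sigma_*=\psi_u(\ell')-\re\psi_u(w)+\frac{\eta^2}2\Big(\frac1v-\frac1b\Big)=m_3\vartheta^3\omega^3\Big(-\frac2{375}-\frac23+\frac{24}{25}\Big)+O(\omega^4).
\]
The bracket equals $36/125$, and $m_3\vartheta^3=3c_{\min}$.
\end{proof}

Until the last step of the proof we work under $\Q=\Q_r^{b_r\alpha\one}$. For $|q|\le r$, put
\[
g_q=g(r)-g(r-q),\qquad h_q=K''(r-q)-b_r .
\]
Thus $g_r=vr$, $h_r=b-b_r$ and $u=b_r\alpha+h_r\theta$. At one site, let $|z|^2=|z'|^2=Nr$ and $z\cdot z'=Nq$. Gaussian conditioning in \eqref{eq:cov} gives
\begin{equation}\label{eq:band}
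\begin{gathered}
\E\xi(z)=b_r\alpha,\qquad\E Y(z)=b_r\alpha z,\\
\Cov(\xi(z),\xi(z'))=\frac{h_q}N,\qquad\Cov(\xi(z),Y(z'))=\frac{h_q}N(z'-z),\\
\Cov(Y(z),Y(z'))=g_q\,{\rm Id}+\frac{b_r}Nz'z^T-\frac{h_q}N(z-z')(z-z')^T.
\end{gathered}
\end{equation}
Let $\mathcal B=\{z:Nr-1\le|z_i|^2\le Nr\text{ for all }i\}$. Call $z\in\mathcal B$ \emph{good} if
\begin{gather}
|\xi(z)-u\one|_\infty\le1/N,\qquad|\nabla\hat H(z)|^2\le4\iota nN,\label{eq:good1}\\
\nabla^2\hat H(z)\ge\gamma/2,\qquad\det\nabla^2\hat H(z)\ge e^{N(\Phi_b(u\one)-\iota)}.\label{eq:good2}
\end{gather}
We compute the first two moments of the smoothed count
\[
Z=\int_{\mathcal B}\phi_{\iota\one}(\nabla\hat H(z))\,\mathbf 1_{\{z\text{ good}\}}\,dz .
\]
Constants $C_\eps$ may depend on $\eps$, but not on $\iota$.

\subsection{Establishing the first moment.}
Let $Q=g_r((D+\lambda_*)^2+\eta^2)^{-1}$. Its diagonal entries equal $r$, by \eqref{eq:w}. Let $\mathcal B'$ be the set of $z\in\mathcal B$ whose Gram matrix $(z_i\cdot z_j/N)$ is within $N^{-1/2}$ of $Q$. The main point is that conditioning on the gradient creates no negative eigenvalue.

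\begin{lem}\label{lem:hess}
Let $\iota$ be small, $N$ large and $z\in\mathcal B'$. Given any values of $\xi(z)$ and $\nabla\hat H(z)$ that satisfy \eqref{eq:good1}, the conditions \eqref{eq:good2} hold with probability at least $1/2$.
\end{lem}
\begin{proof}
Suppose first that the Gram matrix is exactly $Q$, that $\xi(z)=u\one$, and that $\nabla\hat H(z)=0$.

\textbf{Step 1 (the conditional law).} Let $\hat z=-(D+\lambda_*)z/g_r$, so that $\hat z_i\cdot z_i=-N\theta$. Under the original law, consider
\[
\mathcal L=\sum_i\big(\hat z_i\cdot Y^i(z_i)+N\theta\,\xi^i(z_i)+N\alpha\,\xi^i_r(0)\big).
\]
By \eqref{eq:covY} and \eqref{eq:w}, its covariances with $\xi_r(0)$, $\xi(z)$ and $Y(z)$ are $b_r\alpha\one$, $u\one$ and $-Dz$. These are the values we condition on. Hence the conditional mean of any linear functional of $V$ is its covariance with $\mathcal L$.

Write the Hessian as $D+u+W$. From \eqref{eq:cov},
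\[
\Cov(W^i,V^i_r(y))=\frac1NK''\Big(\frac r2+\frac{|z_i-y|^2}{2N}\Big)(z_i-y)(z_i-y)^T.
\]
Therefore the conditional mean of $W^i$ is
\[
\frac1N\Big(K'''(r)(\alpha-\theta)z_iz_i^T+b_r(\hat z_iz_i^T+z_i\hat z_i^T)\Big).
\]
Put $e_i=z_i/|z_i|$ and $\varrho=b_r/v$. The block of $W^i$ on $e_i^\perp$ is unaffected by the conditioning. The component of $W^ie_i$ in $e_i^\perp$ stays independent of that block, and its coordinates have conditional variance $b'/N$, where $b'=b-\varrho b_r$. The entry $e_i\cdot W^ie_i$ has variance $O(1/N)$, and we may ignore its fluctuations.

\textbf{Step 2 (reduction to a form on $\R^\Omega$).} Consider the unit vectors $y\in(\R^N)^\Omega$ with $y_i=a_ie_i+y_i^\perp$, for prescribed $a_i$ and $p_i=|y_i^\perp|^2$. On this set, the centered part of $\ip{y,Wy}$ has covariance $\frac1N\sum_i(2bq_i^2+4b'a_i^2q_i)$, where $q_i=y_i^\perp\cdot y_i'^\perp$. Its increments are dominated by those of
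\[
\frac2{\sqrt N}\sum_i\varsigma_i\,G_i\cdot y_i,\qquad\text{where }\varsigma_i^2=bp_i+b'a_i^2,\quad\sum_i\varsigma_i^2=b-\varrho b_r|a|^2 .
\]
Apply the Sudakov--Fernique inequality, and write $u=\ell+bm_1(\ell)+\gamma$. After extracting the constant $bm_1(\ell)+\gamma$, drop the constraints on the $p_i$ and complete the square with respect to $D+\ell$. The Gaussian term lowers the expected minimum by at most $m_1(\ell)\sum_i\varsigma_i^2$. So the expected minimum of $\ip{y,(D+u+W)y}$ on our set is at least $\gamma+\mathcal P(a)$, where
\begin{multline*}
\mathcal P(a)=\min_{y:\ y_i\cdot e_i=a_i\ \forall i}\big\{\ip{y,(D+\ell)y}-2\varrho\ip{a(D+\lambda_*)e,y}\big\}\\
+\big(\varrho b_rm_1(\ell)+rK'''(r)(\alpha-\theta)\big)|a|^2 .
\end{multline*}

\textbf{Step 3 (positivity of $\mathcal P$).} The quadratic form $\mathcal P$ depends on $e$ only through its Gram matrix $Q/r$. It is therefore translation invariant, and it suffices to treat $a\perp\one$ and $a=\one$.

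As $\eps\to0$, we have $Q/r\to b_cD^{-2}$, $\varrho\to1$ and $\ell,\lambda_*,r\to0$. The limit of $\mathcal P(a)$ is the constrained minimum of $\ip{y-y^0,D(y-y^0)}$, where $y^0=D^{-1}aDe$. We have $y^0_i\cdot e_i=b_c(\Gamma a)_i$, so $y^0$ satisfies the constraint only when $a\in\R\one$. By continuity, $\mathcal P$ is positive definite on $\one^\perp$ for small $\eps$.

For $a=\one$, the constraint gives $\ip{e,y}=n$. Also $\ip{e,(D+\ell)e}=n(v\theta+\ell-\lambda_*)$. Discarding the square $\ip{y-\varrho e,(D+\ell)(y-\varrho e)}$, we find
\begin{align*}
\frac{\mathcal P(\one)}n&\ge(2\varrho-\varrho^2)(\ell-\lambda_*)+\varrho b_r(m_1(\ell)-\theta)+rK'''(r)\frac{\lambda_*}{b_r}\\
&=\Big(2\varrho-\varrho^2-\frac{\varrho b_r}b\Big)(\ell-\lambda_*)-\frac{\varrho b_r}b\gamma+rK'''(r)\frac{\lambda_*}{b_r}
=\frac{\vartheta\omega^2}{b_c}\Big(3-\frac1{50}-\frac85\Big)+O(\omega^3).
\end{align*}
We used $b(m_1(\ell)-\theta)=\lambda_*-\ell-\gamma$, then \eqref{eq:bs} and Lemma \ref{lem:par}. The result is positive.

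\textbf{Step 4 (conclusion).} Each minimum in Step 2 has variance $O(1/N)$, and the Hessian has bounded norm with high probability. Taking a finite net of values $(a_i,\sqrt{p_i})_i$, we see that the smallest eigenvalue is at least $3\gamma/4$ with probability tending to one. The Hessian can be coupled to an unconditioned copy of $D+u+W$ so that the difference has rank at most $2n$. Its spectral measure thus converges to $\mu_b(u\one)$. With the lower bound on the spectrum, this gives the bound on the determinant.

For general data as in the statement, the Gram matrix and $b'$ change by $o(1)$, and the conditional mean changes by at most $C_\eps\sqrt\iota+o(1)$ in norm. The bounds above are continuous in these quantities, and the coupling is unchanged up to a shift of size $1/N$.
\end{proof}

\begin{lem}\label{lem:first}
We have $\E Z\ge\exp(NJ-C_\eps\sqrt\iota N-o(N))$.
\end{lem}
\begin{proof}
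Restrict the integral to $\mathcal B'$, and use Lemmas \ref{lem:hess} and \ref{lem:dens}. In \eqref{eq:band}, $\xi(z)$ and $Y(z)$ are independent. The condition on $\xi(z)$ costs $e^{-nNh_r\theta^2/2-o(N)}$. Most of the mass of $\phi_{\iota\one}$ lies in $\{|f|^2\le4\iota nN\}$. For such $f$, the densities of $Y(z)$ at $f-Dz$ and at $-Dz$ differ by a factor of at most $e^{C_\eps\sqrt\iota N}$.

Write $Y^i=\Lambda_iz_i+\sqrt{g_r}\,G_i$, with $\Lambda_i\sim\mathcal N(\lambda_*+b_r\theta,b_r/N)$. Restricting to $|\Lambda_i-\lambda_*|\le1/N$ shows that the density at $-Dz$ is at least
\[
e^{-nNb_r\theta^2/2-o(N)}\,\phi_{g_r\one}((D+\lambda_*)z).
\]
On $\mathcal B$, the last factor equals $|\det(D+w)|^{-N}e^{nN\eta^2/(2v)+O(1)}$ times the centered Gaussian density with covariance $Q$. By the formula for the Wishart density, that Gaussian law gives $\mathcal B'$ probability at least $N^{-O(1)}$. Since $h_r+b_r=b$, the product of these factors is the stated bound.
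\end{proof}

\subsection{Analyzing the second moment.}
\begin{lem}\label{lem:second}
We have $\E Z^2\le\exp(2NJ+o(N))$.
\end{lem}
\begin{proof}
We keep only the conditions on $\xi(z)$ and $\xi(z')$. The two factors $\phi_{\iota\one}$ amount to adding independent noises of variance $\iota$ to $Y(z)$ and $Y(z')$, and evaluating the joint density at $(-Dz,-Dz')$. Split $\mathcal B^2$ into polynomially many cells on which $z_i\cdot z_i'=Nq_i+O(1)$, with $|q_i|\le r$. On each cell we freeze the coefficients by Lemma \ref{lem:dens}.

\textbf{Step 1 (one site).} Let $z_\pm=(z\pm z')/\sqrt2$, so that $|z_\pm|^2=N(r\pm q)+O(1)$. Define $Y_\pm$ in the same way, noise included, and put $\sigma_\pm=g_r\pm g_q+\iota$. By \eqref{eq:band},
\begin{gather*}
\Cov Y_+=\sigma_+{\rm Id}+\frac{b_r}Nz_+z_+^T-\frac{2h_q}Nz_-z_-^T,\qquad
\Cov Y_-=\sigma_-{\rm Id}+\frac{b_r+2h_q}Nz_-z_-^T,\\
\Cov(Y_+,Y_-)=\frac{b_r}Nz_-z_+^T .
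\end{gather*}
The sum $S=\xi(z)+\xi(z')$ has mean $2u-2h_r\theta$ and variance $2(h_r+h_q)/N$. It is uncorrelated with $Y_+$, and $\Cov(S,Y_-)=2h_qz_-/N$. Our conditions imply $|S-2u|\le2/N$.

If $q>0$, we condition on $S$ and put $h=h_qh_r/(h_q+h_r)$. If $q\le0$, we bound the indicator of $|S-2u|\le2/N$ by $Ce^{N\theta(S-2u)}$, tilt the law, and put $h=h_q$. In both cases we pick up a factor of at most $e^{N(h-h_r)\theta^2+o(N)}$. The mean of $Y_-$ becomes $(b_r\alpha+2h\theta)z_-$, and $h_q$ is replaced by $h$ in $\Cov Y_-$.

Let $c_+=b_r$ and $c_-=b_r+2h$. Up to a polynomial factor, the density of $(Y_+,Y_-)$ is at most that of
\[
\big(\Lambda_+z_++\Lambda_0z_-+\sqrt{\sigma_+}\,G_+,\ \ \Lambda_-z_-+\sqrt{\sigma_-}\,G_-\big),
\]
where $\Lambda_\pm\sim\mathcal N(\lambda_*+c_\pm\theta,c_\pm/N)$, $\Lambda_0\sim\mathcal N(0,2b_r)$ and $G_\pm$ are independent. This follows from Lemma \ref{lem:dens}, because the cross term satisfies
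\[
\frac2N(y\cdot z_-)(y'\cdot z_+)\le(y\cdot z_-)^2+O(1/N)|y'|^2 .
\]

\textbf{Step 2 (integration).} Put $t=q/r$ and $\omega'=\omega/b_c^2$. Let $v_-=g(r-q)/(r-q)$, extended by continuity to $q=r$. Define $x_-$, then $x_+$ and $v_+$, by
\[
\frac1{v_\pm}=\frac1v-\omega'x_\pm,\qquad x_+=-x_-\Big(1-\frac{g_q}{g_r}\Big).
\]
Uniformly in $t\in[-1,1]$, we have $x_-=t(1+O(\omega))$ and $g_q/g_r=t(1+O(\omega))$. Strict concavity of $g$ gives $g_r+g_q>0$. Since $x_-$ and $g_q$ have the same sign,
\[
\frac1v-\frac{r+q}{g_r+g_q}=-\omega'x_-\frac{g_r-g_q}{g_r+g_q}\ge\omega'x_+ .
\]
Hence $\sigma_\pm\ge v_\pm(r\pm q)+\iota$. For large $N$ we may therefore apply Proposition \ref{prop:int} with the parameters $v_\pm$, the point $w$ of Lemma \ref{lem:par}, and $\lambda=\Lambda_\pm-\lambda_*$. We integrate first over $z_+$, with shift $y=\Lambda_0z_-$, and then over $z_-$.

Now average over $\Lambda_\pm$. By \eqref{eq:w}, $\re[\zeta m_1(w)]=\theta-\eta/(\sqrt3v)$. Also $(h-h_r)\theta^2-(c_++c_-)\theta^2/2=-b\theta^2$. So the exponential rate of a cell is at most $2J$ plus the sum, over sites and signs, of
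\begin{equation}\label{eq:excess}
\sup_\lambda\Big\{-\frac{\eta^2\omega'x_\pm}2+\frac{\eta\omega'x_\pm}{\sqrt3}\lambda-\frac{\omega'A_\pm}6\lambda^2\Big\},\qquad
A_\pm=\frac3{\omega'}\Big(\frac1{c_\pm}-p(w)-\frac1{3v_\pm}\Big).
\end{equation}
When $A_\pm>0$, this supremum equals $\frac12\eta^2\omega'(-x_\pm+x_\pm^2/A_\pm)$.

\textbf{Step 3 (the sign).} By Lemma \ref{lem:par}, $m_2(w)=1/v-\ii\frac{\sqrt{24}}5\omega'+O(\omega^2)$. Hence $p(w)=\frac2{3v}-\frac{4\sqrt2}5\omega'+O(\omega^2)$. With $A=3+12\sqrt2/5>6.39$, we get
\[
A_+=A-t(1-t)+O(\omega),\qquad A_-=A+t-\frac{6h}\omega+O(\omega).
\]
Moreover $x_++x_-=t^2(1+O(\omega))$ and $x_+^2=t^2((1-t)^2+O(\omega))$.

If $t>0$, then $6h/\omega=12t/(1+t)+O(\omega)$. For small $\omega$ this gives $A_+\ge6.1$ and $A_-\ge1.39$. If $t\le0$, then $h\le0$, so $A_+\ge6.3$ and $A_-\ge5.3$. Consequently
\[
\sum_\pm\Big(-x_\pm+\frac{x_\pm^2}{A_\pm}\Big)\le t^2\Big(-1+\max\Big\{\frac1{6.1}+\frac1{1.39},\ \frac4{6.3}+\frac1{5.3}\Big\}+O(\omega)\Big)\le0 .
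\]
So the two terms \eqref{eq:excess} have a nonpositive sum at every site.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(iii)]
Let $\mathcal A=\{Z\ge\E Z/2\}$. Lemmas \ref{lem:first} and \ref{lem:second} and the Paley--Zygmund inequality give $\Q(\mathcal A)\ge e^{-C_\eps\sqrt\iota N}$. By \eqref{eq:good2} and the area formula,
\[
e^{N(\Phi_b(u\one)-\iota)}Z\le\int\phi_{\iota\one}(f)\,\#\{z\text{ good}:\nabla\hat H(z)=f\}\,df .
\]
So on $\mathcal A$ there is an $f$ for which $\nabla\hat H=f$ has at least $\exp(nN\Sigma_*-C_\eps\sqrt\iota N)$ good solutions.

We now raise the probability. Measure distances in the Cameron--Martin norm of the original Gaussian family; on the Cameron--Martin space of $\Q$, it agrees with the norm of $\Q$. By the Gaussian isoperimetric inequality \cite{Bor}, $V$ is within distance $C_\eps\iota^{1/4}\sqrt N$ of $\mathcal A$ with $\Q$-probability at least $1-e^{-\sqrt\iota N}$. If $|u'-b_r\alpha\one|\le\iota$, then $\Q^{u'}_r$ is the translate of $\Q$ by a vector of norm $O(\iota\sqrt N)$, so the same holds under $\Q_r^{u'}$. By Proposition \ref{prop:center}(1) for $H_r$, w.e.h.p. under the original law, $V(x^r+\cdot)$ is within this distance of some $V'\in\mathcal A$.

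Let $\hat H$ and $\hat H'$ be built from $V(x^r+\cdot)$ and $V'$. A Cameron--Martin shift changes a linear functional by at most its norm times the standard deviation of the functional. Hence, at every point,
\[
\|\nabla^j(\hat H-\hat H')\|\le C_\eps\iota^{1/4}N^{1-j/2},\qquad j=1,2,3 .
\]
By Lemma \ref{lem:der}, there is then $c_\eps>0$, independent of $\iota$, such that both Hessians are at least $\gamma/4$ within distance $2c_\eps\sqrt N$ of each good solution of $\nabla\hat H'=f$. The map $\nabla\hat H'$ is injective on each such ball, so the concentric balls of radius $c_\eps\sqrt N$ are disjoint. At their centers, $|\nabla\hat H|\le C_\eps\iota^{1/4}\sqrt N<\gamma c_\eps\sqrt N/8$ for small $\iota$. Thus $\hat H$ is larger on the boundary of each ball than at its center, and it has a local minimum inside.

Since $\hat H$ equals $H(x^r+\cdot)$ up to a constant, w.e.h.p. $\Ns\ge\exp(nN\Sigma_*-C_\eps\sqrt\iota N)$. Choose $\iota$ with $C_\eps\sqrt\iota\le\eps^4$ and apply Lemma \ref{lem:par}.
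\end{proof}

\appendix
\section{A determinant inequality}

The direction $\zeta=1-\ii/\sqrt3$ is chosen so that $\re\zeta^3=0$ and $\re\zeta^4<0$. Along it, a second-order expansion of the log-determinant is a global lower bound.

\begin{lem}\label{lem:det}
For small $w\in\mathbb C$ and every $\lambda\in\R^\Omega$,
\[
\log|\det(D+w+\zeta\lambda)|\ge\log|\det(D+w)|+\re[\zeta m_1(w)]\sum_i\lambda_i-\frac{p(w)}2|\lambda|^2 .
\]
\end{lem}
\begin{proof}
Let $(\Gamma_w)_{ij}=((D+w)^{-1}_{ij})^2$. Define the remainder $\Theta_w$ by
\[
\log\Big|\frac{\det(D+w+\zeta\lambda)}{\det(D+w)}\Big|=\re[\zeta m_1(w)]\sum_i\lambda_i-\frac12\ip{\lambda,\re[\zeta^2\Gamma_w]\lambda}+\Theta_w(\lambda).
\]
If $t_j$ are the eigenvalues of $D^{-1/2}\lambda D^{-1/2}$, then $\Theta_0(\lambda)=\sum_jf(t_j)$, where
\[
f(t)=\frac12\log\Big(1+2t+\frac43t^2\Big)-t+\frac{t^2}3,\qquad f'(t)=\frac{8t^3/9}{1+2t+4t^2/3}.
\]
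Hence $\Theta_0(\lambda)\ge c\min(|\lambda|^4,|\lambda|^2)$.

Since $|1+\zeta t|\ge1/2$ for real $t$, the inverse of $D+w+\zeta\lambda$ is bounded uniformly in $\lambda$. Using this for $|\lambda|\ge1$ and Taylor's formula for $|\lambda|\le1$, we get
\[
|\Theta_w(\lambda)-\Theta_0(\lambda)|\le C|w|\min(|\lambda|^3,|\lambda|^2).
\]
Therefore $\Theta_w(\lambda)\ge-C|w|^2|\lambda|^2$. Finally, $\re[\zeta^2\Gamma_w]$ is real symmetric, is close to $\frac23\Gamma$, and has the eigenvector $\one$ with eigenvalue $\re[\zeta^2m_2(w)]$. By the spectral gap of $\Gamma$, this is its largest eigenvalue.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Put $M=D+\re w+\lambda$ and $\eta_i=\im w-\lambda_i/\sqrt3$, so that $M+\ii\eta=D+w+\zeta\lambda$. Multiply the integrand by $\exp\sum_i\eta_i^2(N\rho_i-|z_i|^2)/(2\sigma_i)$, which is at least one on the domain, and integrate over all $z$. The resulting Gaussian integral is largest at $y=0$, where it equals
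\[
\exp\Big(N\sum_i\frac{\eta_i^2\rho_i}{2\sigma_i}\Big)(\det\sigma\det P)^{-N/2},\qquad P=M\sigma^{-1}M+\eta^2\sigma^{-1}.
\]
The matrix $P$ is the average of the positive Hermitian matrix $(M-\ii\eta)\sigma^{-1}(M+\ii\eta)$ and its complex conjugate. Concavity of $\log\det$ gives $\det\sigma\det P\ge|\det(M+\ii\eta)|^2$. Now use $\rho_i/\sigma_i\le1/v_i$ and Lemma \ref{lem:det}.
\end{proof}

\end{document}
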